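\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx,enumitem}
\usepackage[width=155mm,top=25mm,bottom=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\claim}[1]{\par\medskip\noindent\underline{#1}: }

\title{On the relation $\omega_1^2\to(\omega_1\omega,G)^2$:\\
Omitting finite graphs with a construction scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Erd\H{o}s asked whether $\omega_1^2\to(\omega_1\omega,G)^2$ holds for every finite $K_4$-free graph $G$. Using the finite pieces of a construction scheme, we show that $CH$ gives a negative answer, and that $G$ can be taken $4$-chromatic and of arbitrarily large girth. Together with a theorem of Baumgartner, this makes the question independent of $ZFC$. We also prove in $ZFC$ that $\omega_1^2\to(\omega_1\omega,G_1,\dots,G_k)^2$ for all finite $3$-colorable graphs $G_1,\dots,G_k$. Hence the chromatic number $4$ is optimal. The case of triangles settles a problem left open by the work of Baumgartner and Hajnal.

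\medskip\noindent
\textit{Keywords: construction scheme, ordinal metric, partition relation, graph, girth, Continuum Hypothesis.}
\end{abstract}

\section*{Introduction}

Ramsey's theorem says that an infinite graph without infinite independent sets contains every finite graph. When the vertices are well ordered and we only forbid independent sets of a given order type, far less can be said. It then becomes a delicate matter to decide which finite graphs must appear.

The purpose of this paper is to study this question for graphs on the ordinal $\omega_1^2$ with no independent set of type $\omega_1\omega$. The main earlier results are the following.
\begin{itemize}
\item Erd\H{o}s and Hajnal proved $\omega_1^2\to(\omega_1\omega,3)^2$. They also showed that $CH$ implies $\omega_1\omega\not\to(\omega_1\omega,3)^2$ (see \cite{EH70} and \cite{EH71}).
\item Baumgartner and Hajnal proved in \cite{BH} that $\omega_1^2\to(\omega_1\omega,3,3)^2$, and that $CH$ implies $\omega_1^2\not\to(\omega_1\omega,4)^2$. Chen, Garti and Weinert \cite{CGW} later obtained the negative relation from weaker hypotheses on cardinal invariants.
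\item Baumgartner proved in \cite{Baum} that $MA_{\aleph_1}$ implies $\omega_1\omega\to(\omega_1\omega,n)^2$ for every $n\in\omega$.
\end{itemize}
For recent work on the neighboring relation $\omega_1^2\to(\omega_1^2,3)^2$, see \cite{Golshani}.

Thus triangles always appear, while $K_4$ consistently does not. Two problems grew out of this contrast. The first was posed by Erd\H{o}s in \cite{Erdos87}, and it is Problem 597 in \cite{Bloom}. He asked whether $\omega_1^2\to(\omega_1\omega,G)^2$ for every $K_4$-free graph $G$ of size at most $\omega_1$. After Baumgartner found that $K_{\omega,\omega}$ is an obstruction, he excluded that graph too, and he singled out the finite case:
\begin{center}
Does $\omega_1^2\to(\omega_1\omega,G)^2$ hold for every finite $K_4$-free graph $G$?
\end{center}
The second is Problem 1171 in \cite{Bloom}:
\begin{center}
Does $\omega_1^2\to(\omega_1\omega,3,\dots,3)^2$ hold for any finite number of colors?
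\end{center}
To the best of our knowledge, both have remained open. We show that the first is independent of $ZFC$ and that the second has a positive answer. For the first, forbidding $K_4$ is far from enough, since even forbidding all short cycles does not help.

Our counterexample rests on construction schemes. These were introduced by Todor\v{c}evi\'c in \cite{Tscheme}, and their theory was developed by Cruz Chapital in \cite{thesis}. The idea that we take from the latter work is to govern an uncountable object through a coherent system of finite pieces, using the closure operation of the associated ordinal metric. In our graph, a piece which contains some vertices is forced to contain coordinates of their common neighbors. Inside a finite expander this effect spreads until it contradicts the way in which the edges were chosen. No capturing axiom is needed.

The outer frame of the construction, in which each vertex selects neighbors from countably many listed sets, goes back to Hajnal \cite{Hajnal} and to Erd\H{o}s and Hajnal \cite{EH71}. The $K_4$-free graph of \cite{BH} is the closest predecessor of ours. The positive theorem does not use schemes. It uses a finite tower of elementary submodels, a standard device in the partition calculus (see \cite{HL}).

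\subsection*{Structure of the paper}

\noindent In \textbf{Section \ref{prelim}} we fix the notation.

\noindent In \textbf{Section \ref{schemes}} we collect the facts about construction schemes that we need.

\noindent In \textbf{Section \ref{negative}} we build the graph and show that it omits all sufficiently good $4$-partite expanders.

\noindent In \textbf{Section \ref{positive}} we prove the positive relation for $3$-colorable graphs.

\noindent In \textbf{Section \ref{problems}} we list some open problems.

\medskip\noindent The results are gathered in the chart below.

\medskip\noindent
\begin{tabularx}{\textwidth}{|>{\small\raggedright\arraybackslash}X||>{\small\centering\arraybackslash}p{2.3cm}|>{\small\centering\arraybackslash}p{1.6cm}|}
\hline
\textbf{Statement} & \textbf{Additional axiom} & \textbf{Where}\\
\hline\hline
$\omega_1^2\not\to(\omega_1\omega,G)^2$ for some finite $4$-chromatic graphs $G$ of arbitrarily large girth & $CH$ & \ref{mainnegative}\\
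\hline
The finite case of the question of Erd\H{o}s is independent of $ZFC$ & -- & \ref{independence}\\
\hline
$\omega_1^2\to(\omega_1\omega,G_1,\dots,G_k)^2$ for all finite $3$-colorable graphs $G_1,\dots,G_k$ & -- & \ref{mainpositive}\\
\hline
$\omega_1^2\to(\omega_1\omega,3,\dots,3)^2$ for any finite number of colors & -- & \ref{triangles}\\
\hline
\end{tabularx}

\section{Preliminaries and Notation}\label{prelim}

Products of ordinals are ordinal products. A copy of a graph is a subgraph isomorphic to it, not necessarily induced. We write $K_{t,t,t}$ for the complete tripartite graph with parts of size $t$.

\begin{definition}[Partition relation]
Let $\lambda,\mu$ be ordinals and let $G_1,\dots,G_k$ be graphs. The relation $\lambda\to(\mu,G_1,\dots,G_k)^2$ says that every $c:[\lambda]^2\to k+1$ has either a $0$-monochromatic set of order type $\mu$, or a copy of $G_i$ in color $i$ for some $1\le i\le k$. A number $n$ in place of a graph stands for $K_n$.
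\end{definition}

Throughout, $\Omega=[\omega_1]^2$, and its elements are called \emph{vertices}. For $v\in\Omega$ we write $v=\{v(0),v(1)\}$ with $v(0)<v(1)$. We call $v(0)$ the \emph{column} of $v$ and $v(1)$ its \emph{height}. Ordered first by column and then by height, $\Omega$ has type $\omega_1^2$. All order types refer to this order. We also use the well order $\prec$ on $\Omega$ which compares heights first and then columns.

\begin{definition}[Blocks and combs]
A \emph{block} is an uncountable set of vertices with a common column. A \emph{comb} is a sequence $\langle S_n\rangle_{n\in\omega}$ of blocks whose columns strictly increase. A comb $\langle T_n\rangle_{n\in\omega}$ \emph{refines} $\langle S_n\rangle_{n\in\omega}$ if there is a strictly increasing $f:\omega\to\omega$ with $T_n\subseteq S_{f(n)}$ for all $n$.
\end{definition}

\begin{rem}\label{combs}
The union of a comb has type $\omega_1\omega$. Conversely, a set which contains blocks in only $r<\omega$ columns has type at most $\omega_1\cdot(r+1)$. So every set of type $\omega_1\omega$ contains the union of a comb.
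\end{rem}

\section{Construction schemes and their pieces}\label{schemes}

\begin{definition}[Construction scheme]
A \emph{construction scheme} is a family $\mathcal F=\bigcup_{k\in\omega}\mathcal F_k$ of finite subsets of $\omega_1$ such that:
\begin{enumerate}[label=$(\alph*)$]
\item Every finite subset of $\omega_1$ is contained in a member of $\mathcal F$.
\item The members of $\mathcal F_0$ are singletons, and all members of $\mathcal F_k$ have the same size.
\item Any two members of $\mathcal F_k$ meet in an initial segment of both.
\item Each member of $\mathcal F_{k+1}$ is the union of $n_{k+1}\ge2$ members of $\mathcal F_k$. These form a $\Delta$-system whose root has size $r_{k+1}$ and is followed by the tails, one after another. The numbers $n_{k+1}$ and $r_{k+1}$ depend only on $k$.
\end{enumerate}
\end{definition}

Schemes exist in $ZFC$ by \cite{Tscheme}. Fix one. Let $\rho(\alpha,\beta)$ be the least $k$ such that some member of $\mathcal F_k$ contains $\alpha$ and $\beta$, and put
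\[
(\beta)_k=\{\alpha\le\beta:\rho(\alpha,\beta)\le k\}.
\]
The next result says that $\rho$ is an ordinal metric. A proof is given in \cite[Chapter 2]{thesis}. Functions with these properties first appeared in \cite{Tpairs}.

\begin{theorem}\label{metric}
The function $\rho$ is symmetric, $\rho(\beta,\beta)=0$, and every $(\beta)_k$ is finite. Moreover, if $\alpha\le\beta\le\gamma$, then
\[
\rho(\alpha,\beta)\le\max(\rho(\alpha,\gamma),\rho(\beta,\gamma))
\quad\text{and}\quad
\rho(\alpha,\gamma)\le\max(\rho(\alpha,\beta),\rho(\beta,\gamma)).
\]
\end{theorem}

\begin{definition}[Pieces and closure]
A \emph{piece} is a set of the form $(\beta)_k$. For a non-empty finite $A\subseteq\omega_1$, its \emph{diameter} and its \emph{closure} are
\[
\rho^A=\max\{\rho(\alpha,\beta):\alpha,\beta\in A\}
\quad\text{and}\quad
\cl(A)=(\max A)_{\rho^A}.
\]
\end{definition}

The pieces are the non-empty initial segments of members of $\mathcal F$. We will only use the following properties.

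\begin{lemma}\label{pieces}
Let $P=(\beta)_k$ and $Q$ be pieces.
\begin{enumerate}[label=$(\alph*)$]
\item $\rho^P\le k$.
\item If $\eta\in P$ and $l\le\rho^P$, then $(\eta)_l\subseteq P$.
\item $\cl(A)$ is the smallest piece containing $A$.
\item If $\rho^P\le\rho^Q$ and $\eta\in P\cap Q$, then $P\cap(\eta+1)\subseteq Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ is the first inequality of Theorem \ref{metric}. Part $(b)$ follows from $(a)$ and the second inequality. For $(c)$, clearly $A\subseteq\cl(A)$. If $A\subseteq P$, then $\rho^A\le\rho^P$, so $\cl(A)\subseteq P$ by $(b)$. Finally, in $(d)$ we have $P\cap(\eta+1)\subseteq(\eta)_{\rho^P}$, and this set is contained in $Q$ by $(b)$.
\end{proof}

\section{A graph which omits expanders}\label{negative}

\subsection{The construction}

In this subsection and the next we assume $CH$. We define a graph $\Gamma$ on $\Omega$ by letting each vertex \emph{choose} a sequence of neighbors.

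\begin{definition}[Targets]
A \emph{target} is a countable subset of $\Omega$ which meets infinitely many columns, and has infinitely many vertices in each column that it meets.
\end{definition}

Enumerate the targets as $\langle X_\eta\rangle_{\eta\in\omega_1}$. We proceed by recursion along $\prec$. Let $v=\{\alpha,\beta\}$ with $\alpha<\beta$. Consider the targets $X_\eta$ such that $\eta<\beta$ and $\alpha<x(0)<x(1)<\beta$ for all $x\in X_\eta$. If there are none, $v$ chooses nothing. Otherwise, list them as $\langle T_n\rangle_{n\in\omega}$, possibly with repetitions. Given $x_0,\dots,x_{n-1}$, we select $x_n\in T_n$ in two steps.
\begin{enumerate}[label=\textbf{(\Alph*)}]
\item Let $k_n$ be least such that $\{\alpha\}\cup x_0\cup\dots\cup x_{n-1}\subseteq(\beta)_{k_n}$. Take a column $\xi$ of $T_n$ with $\xi\notin(\beta)_{k_n}$, and put $l_n=\rho(\xi,\beta)$. Thus $l_n>k_n$.
\item Take $x_n\in T_n$ in column $\xi$ which is not chosen by any vertex $w\prec v$ with $w\subseteq(\beta)_{l_n}$.
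\end{enumerate}
Step (A) is possible because pieces are finite, and it guarantees that no vertex chooses two vertices in the same column. Therefore step (B) excludes only finitely many vertices of column $\xi$, and so it is possible too.

We say that $v$ \emph{chooses} each $x_n$, and that it chooses $x_i$ \emph{before} $x_n$ when $i<n$. Two vertices are adjacent in $\Gamma$ if one of them chooses the other.

\begin{rem}\label{nested}
If $v$ chooses $x$, then $v(0)<x(0)<x(1)<v(1)$. In particular, of two adjacent vertices, the one with the smaller column chooses the other.
\end{rem}

\begin{lemma}\label{noindependent}
$\Gamma$ has no independent set of type $\omega_1\omega$.
\end{lemma}
\begin{proof}
By Remark \ref{combs}, it is enough to find an edge in the union of a given comb $\langle S_n\rangle_{n\in\omega}$. Take a countably infinite subset of $S_n$ for each $n\ge1$. The union of these sets is a target, say $X_\eta$. Let $v\in S_0$ have height above $\eta$ and above all the heights in $X_\eta$. Then $v$ chooses a member of $X_\eta$.
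\end{proof}

The next lemma describes how the edges interact with the pieces. Recall that a vertex is a set of two ordinals, so it makes sense to ask whether it is contained in a piece. We say that vertices $x$ and $y$ \emph{overlap} if $x(0)<y(1)$ and $y(0)<x(1)$.

\begin{lemma}\label{rules}
Let $P$ be a piece.
\begin{enumerate}[label=$(\arabic*)$]
\item If two distinct vertices contained in $P$ both choose $x$, then $x(0)\in P$.
\item If $v\subseteq P$ chooses $x$ before $y$, and $y(0)\in P$, then $x\subseteq P$.
\item If $v$ chooses two distinct overlapping vertices contained in $P$, then $v(0)\in P$.
\item If $v$ chooses both $x$ and $y$ before $z$, then $z(0)\notin\cl(x\cup y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep the notation $\alpha,\beta,x_n,k_n,l_n$ from the construction at $v$, and we use Lemma \ref{pieces} freely.

\medskip\noindent\textit{Proof of $(1)$.} Call the two vertices $w\prec v$, and let $x=x_n$. We have $w\subseteq\beta+1$, and $w\not\subseteq(\beta)_{l_n}$ by (B). Hence $\rho^P\ge\rho^{v\cup w}>l_n$. As $\beta\in P$, we get $x(0)\in(\beta)_{l_n}\subseteq P$.

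\medskip\noindent\textit{Proof of $(2)$.} Let $y=x_n$. Then $\rho^P\ge\rho(y(0),\beta)=l_n$, so $x\subseteq(\beta)_{k_n}\subseteq P$.

\medskip\noindent\textit{Proof of $(3)$.} Call the two vertices $x$ and $y$, where $x$ is chosen before $y=x_n$. Since $y(0)<x(1)<\beta$,
\[
l_n=\rho(y(0),\beta)\le\max\big(\rho(y(0),x(1)),\rho(x(1),\beta)\big).
\]
But $\rho(x(1),\beta)\le k_n<l_n$. Therefore $\rho^P\ge\rho(y(0),x(1))\ge l_n$. Both $\alpha$ and $x(1)$ belong to $(\beta)_{k_n}$, so $\alpha\in(x(1))_{k_n}\subseteq P$.

\medskip\noindent\textit{Proof of $(4)$.} Let $z=x_n$. Then $\cl(x\cup y)\subseteq(\beta)_{k_n}$, while $z(0)\notin(\beta)_{k_n}$ by (A).
\end{proof}

As a first illustration, we recover the negative relation of Baumgartner and Hajnal.

\begin{proposition}\label{K4}
$\Gamma$ has no copy of $K_4$.
\end{proposition}
\begin{proof}
Suppose that $u,v,y,x$ form a clique and are listed by increasing column. Then each of them chooses the later ones. By (B), once $u$ has chosen $v$, it never again chooses a vertex that $v$ chooses. So $u$ chooses $x$ and $y$ before $v$, and Lemma \ref{rules}(4) gives $v(0)\notin\cl(x\cup y)$. On the other hand, $x$ and $y$ overlap by Remark \ref{nested}. Thus $v(0)\in\cl(x\cup y)$ by Lemma \ref{rules}(3), a contradiction.
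\end{proof}

\subsection{Joined quadruples}

We now repeat this argument with four large sets in place of four vertices.

\begin{definition}[Joined quadruple]
Let $m\ge1$. Pairwise disjoint sets $W_0,\dots,W_3$ of vertices of a graph form an \emph{$m$-joined quadruple} if each has size $56m$ and, whenever $i\ne j$, there is an edge between any $m$ vertices of $W_i$ and any $m$ vertices of $W_j$.
\end{definition}

\begin{rem}\label{expansion}
Let $i\ne j$ and $B\subseteq W_j$. If $|B|\ge m$, then fewer than $m$ vertices of $W_i$ have no neighbor in $B$. If $|B|\ge2m$, then by splitting $B$ in two we see that fewer than $2m$ vertices of $W_i$ have at most one neighbor in $B$.
\end{rem}

We need the following form of the separator theorem for chordal graphs of Gilbert, Rose and Edenbrandt \cite{GRE}. We include the short proof.

\begin{lemma}\label{separator}
Let $H$ be a graph on a linearly ordered set of size $N$, where $1\le N<\omega$. Let $B(v)$ consist of $v$ and its smaller neighbors, and suppose that every $B(v)$ is a clique. Then there is $v$ such that each component of $H-B(v)$ has at most $N/2$ vertices.
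\end{lemma}
\begin{proof}
Let $C(v)$ be the component of $v$ in the subgraph induced on $\{w:w\ge v\}$. Every connected set with minimum $v$ is contained in $C(v)$. So if $|C(v)|\le N/2$ for all $v$, there is nothing to prove. Otherwise, let $v$ be largest with $|C(v)|>N/2$.

Suppose that $w\notin C(v)$ has a neighbor in $C(v)$. Then $w<v$. Take a shortest path from $w$ to $v$ whose vertices other than $w$ lie in $C(v)$. If it had inner vertices, the two neighbors on the path of the largest one would be adjacent, giving a shorter path. So $w\in B(v)$.

It follows that each component of $H-B(v)$ is either disjoint from $C(v)$ or contained in $C(v)\setminus\{v\}$. In the first case it has fewer than $N/2$ vertices. In the second it has at most $N/2$, by the maximality of $v$.
\end{proof}

\begin{theorem}[Under $CH$]\label{omitting}
$\Gamma$ has no $m$-joined quadruple for any $m\ge1$.
\end{theorem}
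\begin{proof}
Suppose that $W_0,\dots,W_3$ is one. List their union so that the columns are non-decreasing. Read the list until $14m$ vertices of the same $W_i$ have been seen, and call the set of these vertices $U$. Discard $W_i$ together with everything read so far, and repeat. Each round removes fewer than $14m$ vertices from each set that remains, so we can complete four rounds. We obtain sets $U,V,Y_0,X$ of size $14m$, contained in different $W_i$'s, such that
\[
u(0)\le v(0)\le y(0)\le x(0)\quad\text{for all }u\in U,\ v\in V,\ y\in Y_0,\ x\in X.
\]
By Remark \ref{nested}, a vertex in one of these sets chooses all of its neighbors in the later ones.

Let $Y$ be the set of vertices in $Y_0$ with a neighbor in $X$. Then $|Y|>13m$. Any two members $y,y'$ of $Y$ overlap. Indeed, if $y$ chooses $x\in X$, then $y'(0)\le x(0)<y(1)$, and symmetrically $y(0)<y'(1)$.

Call a piece \emph{large} if it contains at least $2m$ vertices of $V$.

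\claim{Claim 1} A large piece contains all but fewer than $4m$ vertices of $Y$.

\medskip\noindent\textit{Proof of claim.} Let $P$ be large and put $V_P=\{v\in V:v\subseteq P\}$. By Remark \ref{expansion}, all but fewer than $2m$ vertices $y\in Y$ have two neighbors in $V_P$. For those, $y(0)\in P$ by Lemma \ref{rules}(1).

Now let $Y'=\{y\in Y:y(0)\in P\text{ and }y\not\subseteq P\}$. If $|Y'|\ge2m$, then by Remark \ref{expansion} some $v\in V_P$ chooses two members of $Y'$. The one chosen first is contained in $P$ by Lemma \ref{rules}(2), which is impossible. So $|Y'|<2m$, and the claim follows.

\claim{Claim 2} There is $V^*\subseteq V$ with $|V^*|>12m$ such that $v(0)\in P$ for every $v\in V^*$ and every large piece $P$.

\medskip\noindent\textit{Proof of claim.} The piece $\cl(\bigcup V)$ is large, so we can take a large piece $P_0$ of least diameter. Put $V^*=\{v\in V:v(0)\in P_0\}$. By Claim 1, $P_0$ contains more than $9m$ vertices of $Y$. All but fewer than $2m$ vertices of $V$ choose two of them, and these belong to $V^*$ by Lemma \ref{rules}(3). Hence $|V^*|>12m$.

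Let $P$ be any large piece. By Claim 1, some $y\in Y$ is contained in both $P_0$ and $P$. Since $\rho^{P_0}\le\rho^P$, Lemma \ref{pieces}$(d)$ gives $P_0\cap(y(0)+1)\subseteq P$. The set on the left contains $v(0)$ for all $v\in V^*$. This proves the claim.

\claim{Claim 3} There are disjoint $V_1,V_2\subseteq V^*$, each of size at least $2m$, such that $\cl(v_1\cup v_2)$ is large for all $v_1\in V_1$ and $v_2\in V_2$.

\medskip\noindent\textit{Proof of claim.} Order $V^*$ by $\prec$ and let $N=|V^*|$. Define a graph $H$ on $V^*$ by joining distinct $v$ and $w$ when $\cl(v\cup w)$ is not large. Let $B(v)$ be as in Lemma \ref{separator}.

Fix $v$. The pieces $\cl(v\cup w)$ with $w\prec v$ all have the form $(v(1))_k$, so they are nested. Hence, unless $B(v)=\{v\}$, all the vertices of $B(v)$ are contained in a single piece which is not large. In either case, $B(v)$ is a clique of $H$ and $|B(v)|<2m$.

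Take $v$ as given by Lemma \ref{separator}. Let $V_1$ be a union of components of $H-B(v)$ which is minimal subject to $|V_1|\ge2m$. Then $|V_1|<2m+N/2$. The union $V_2$ of the remaining components has more than $N/2-4m>2m$ vertices. There is no edge of $H$ between $V_1$ and $V_2$, as required.

\medskip
By Remark \ref{expansion}, and since $|U|\ge4m$, some $u\in U$ chooses two vertices of $V_1$ and two vertices of $V_2$. Let $z$ be the one among these four which is chosen last. The other three include some $v_1\in V_1$ and some $v_2\in V_2$. By Claim 3, $\cl(v_1\cup v_2)$ is large, so $z(0)\in\cl(v_1\cup v_2)$ by Claim 2. This contradicts Lemma \ref{rules}(4).
\end{proof}

\subsection{The question of Erd\H{o}s}

Joined quadruples can be very sparse. This follows from the classical deletion argument of Erd\H{o}s \cite{Erdos59}.

\begin{lemma}\label{girth}
For each $g\ge3$ there is a finite $4$-chromatic graph of girth greater than $g$ which has an $m$-joined quadruple for some $m$.
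\end{lemma}
\begin{proof}
Let $m\ge1000$ and take disjoint sets $W_0,\dots,W_3$ of size $56m$. Join each pair of vertices from different sets independently with probability $1000/m$.

The number of edges between a given $m$-subset of $W_i$ and a given $m$-subset of $W_j$, where $i\ne j$, is binomial with mean $1000m$. By Chernoff's inequality, it is at most $500m$ with probability at most $e^{-125m}$. There are at most $6\cdot2^{112m}$ such pairs of subsets. So with probability tending to $1$ as $m$ grows, each pair spans more than $500m$ edges.

The expected number of cycles of length at most $g$ is at most $\sum_{r=3}^g 224000^r$, which does not depend on $m$. So with probability tending to $1$ there are fewer than $m$ such cycles. Fix a graph with both properties and delete one edge from each of these cycles. The resulting graph has girth greater than $g$, and $W_0,\dots,W_3$ is an $m$-joined quadruple in it.

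This graph is $4$-colorable. In any coloring with three colors, each $W_i$ has $m$ vertices of a single color. Two of the four sets so obtained have the same color, and there is an edge between them. So the chromatic number is $4$.
\end{proof}

\begin{theorem}[Under $CH$]\label{mainnegative}
$\omega_1^2\not\to(\omega_1\omega,G)^2$ for every graph $G$ which has a joined quadruple. In particular, for each $g\ge3$ this holds for some finite $4$-chromatic graph $G$ of girth greater than $g$.
\end{theorem}
\begin{proof}
Give color $1$ to the edges of $\Gamma$ and color $0$ to all other pairs. Apply Lemma \ref{noindependent}, Theorem \ref{omitting} and Lemma \ref{girth}.
\end{proof}

\begin{corollary}\label{independence}
The statement ``$\omega_1^2\to(\omega_1\omega,G)^2$ for every finite $K_4$-free graph $G$'' is independent of $ZFC$. So is its restriction to the finite graphs of girth greater than any given $g\ge3$.
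\end{corollary}
\begin{proof}
These statements fail under $CH$ by Theorem \ref{mainnegative}. They hold under $MA_{\aleph_1}$, because that axiom implies $\omega_1\omega\to(\omega_1\omega,n)^2$ for all $n\in\omega$ by \cite{Baum}.
\end{proof}

\begin{rem}
For infinite $G$ the question has a negative answer in $ZFC$, for a much simpler reason. Join $v,w\in\Omega$ when $v(0)<w(0)$ and $w(1)<v(1)$. There is an edge between any two blocks in different columns, so no set of type $\omega_1\omega$ is independent.

Let $G$ be the shift graph on $[\omega]^2$, in which $\{a,b\}$ is joined to $\{b,d\}$ whenever $a<b<d$. It is well known that $G$ contains neither $K_3$ nor $K_{\omega,\omega}$. Given a copy of $G$ in our graph, Ramsey's theorem for triples yields an infinite path along which the columns either strictly decrease or strictly increase. In the second case the heights strictly decrease. Both cases are impossible.
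\end{rem}

\section{Three-colorable graphs}\label{positive}

The goal of this section is to show that the chromatic number in Theorem \ref{mainnegative} cannot be lowered, even if more colors are available.

\begin{theorem}\label{mainpositive}
Let $G_1,\dots,G_k$ be finite $3$-colorable graphs. Then
\[
\omega_1^2\to(\omega_1\omega,G_1,\dots,G_k)^2.
\]
\end{theorem}

Choose $t\ge1$ so that each $G_i$ is a subgraph of $K_{t,t,t}$. For the rest of the section, fix $c:[\Omega]^2\to k+1$ with no copy of $K_{t,t,t}$ in any of the colors $1,\dots,k$. We call these colors \emph{positive}. We must find a comb whose union is $0$-monochromatic.

For a vertex $x$, a positive color $i$ and a block $S$, let
\[
N_i(x)=\{y\ne x:c(\{x,y\})=i\},
\]
\[
I(x,S)=\{i\in\{1,\dots,k\}:N_i(x)\cap S\text{ is uncountable}\}.
\]

\subsection{Thin colors}

\begin{definition}[Thin and light colors]
Let $\langle S_n\rangle_{n\in\omega}$ be a comb with union $Z$, and let $i$ be a positive color. We say that:
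\begin{itemize}
\item $i$ is \emph{thin} on the comb if $Z\cap N_i(z_1)\cap\dots\cap N_i(z_t)$ is countable for all distinct $z_1,\dots,z_t\in Z$.
\item $i$ is \emph{light} on the comb if $N_i(y)\cap S_m$ is countable whenever $m\le n$ and $y\in S_n$.
\end{itemize}
\end{definition}

\begin{rem}\label{kill}
Both properties pass to refinements. Also, if $Z\subseteq N_i(x_1)\cap\dots\cap N_i(x_t)$ for some distinct $x_1,\dots,x_t\in\Omega$, then $i$ is thin. Otherwise there would be a copy of $K_{t,t,t}$ in color $i$.
\end{rem}

\begin{lemma}\label{thin}
If every positive color is thin on a comb, then the comb has a refinement whose union is $0$-monochromatic.
\end{lemma}
\begin{proof}
Let $\langle S_n\rangle_{n\in\omega}$ be the comb and $Z$ its union. Say that two vertices of $Z$ are neighbors if their pair has a positive color. If $A\subseteq Z$ is countable, then only countably many vertices have at least $kt$ neighbors in $A$. This is because each such vertex is joined in a single positive color to $t$ members of $A$, and that color is thin.

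So we can write $Z$ as the union of a continuous increasing sequence $\langle Z_\eta\rangle_{\eta\in\omega_1}$ of countable sets, with $Z_0=\emptyset$, such that each vertex outside $Z_\eta$ has fewer than $kt$ neighbors in $Z_\eta$. For $v\in Z_{\eta+1}\setminus Z_\eta$, put $r(v)=\eta$ and let $D(v)$ be the finite set of neighbors of $v$ in $Z_\eta$.

By the $\Delta$-system lemma we may shrink each $S_n$ so that, for some finite $R_n$, we have $D(v)\cap D(w)=R_n$ for all distinct $v,w\in S_n$. Then remove the countable set $\bigcup_nR_n$ from every block. Now each remaining vertex belongs to $D(v)$ for at most one $v$ in each block.

Recursively select vertices $\langle v_\xi\rangle_{\xi\in\omega_1}$, using each block uncountably often, so that $r(v_\zeta)<r(v_\xi)$ and $v_\zeta\notin D(v_\xi)$ for all $\zeta<\xi$. Only countably many vertices are excluded at each step. For $\zeta<\xi$ we have $v_\zeta\in Z_{r(v_\xi)}\setminus D(v_\xi)$, so $c(\{v_\zeta,v_\xi\})=0$.
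\end{proof}

\begin{lemma}\label{light}
If a positive color $i$ is light on a comb, then it is thin on some refinement.
\end{lemma}
\begin{proof}
Suppose that some vertex $x$ in the union of the comb has $i\in I(x,S)$ for infinitely many of its blocks $S$. Then we pass to a refinement contained in $N_i(x)$. Note that $x$ is not in the union of this refinement. If this step can be performed $t$ times in succession, we are done by Remark \ref{kill}.

Otherwise we reach a refinement $\langle S_n\rangle_{n\in\omega}$ such that $J(x)=\{n:i\in I(x,S_n)\}$ is finite for every $x$ in its union. Take a block $S'_n\subseteq S_n$ on which $J$ is constant, with value $J_n$. Choose $n_0<n_1<\cdots$ so that $n_b\notin J_{n_a}$ whenever $a<b$.

Consider the comb $\langle S'_{n_a}\rangle_{a\in\omega}$ and a vertex $x$ in its union. The set $N_i(x)$ meets each later block in a countable set. Since $i$ is light, the same holds for the block of $x$ and for the earlier ones. Hence $N_i(x)$ meets the whole union in a countable set, and $i$ is thin.
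\end{proof}

\subsection{A tower of vertices}

It remains to find a comb on which each positive color is thin or light. We will build one whose vertices imitate a fixed vertex $x$. The colors which $x$ does not use will then be light. The colors which it does use will be made thin with the help of finitely many further vertices.

\begin{definition}[Covering]
A sequence $\langle x_j,\dots,x_L\rangle$ of distinct vertices \emph{covers} a block $S$ if there is a block $T\subseteq S$ with the following property: for each $i\in I(x_j,S)$ there are at least $t$ indices $r\in\{j,\dots,L\}$ with $T\subseteq N_i(x_r)$.
\end{definition}

\begin{lemma}\label{game}
There is $L\in\omega$ with the following property. For every block $S$ and all distinct vertices $x_1,\dots,x_L$, there are $j\in\{1,\dots,L\}$ and positive colors $i_1,\dots,i_{j-1}$ such that
\[
S\cap\bigcap_{1\le r<j}N_{i_r}(x_r)
\]
is a block covered by $\langle x_j,\dots,x_L\rangle$.
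\end{lemma}
\begin{proof}
Given a sequence $I_1,I_2,\dots$ of non-empty sets of positive colors, select $i_r\in I_r$ by the following rule: take a member of $I_r$ which occurs least often among $i_1,\dots,i_{r-1}$, and in case of a tie take the smallest one. Call $\langle I_1,\dots,I_L\rangle$ \emph{complete} if for some $j\le L$, every member of $I_j$ occurs at least $t$ times among $i_j,\dots,i_L$. Extensions of complete sequences are complete.

\claim{Claim} Every infinite sequence has a complete initial segment.

\medskip\noindent\textit{Proof of claim.} Suppose that a color $i$ is selected only $s<\omega$ times. Whenever $i\in I_r$, the color $i_r$ has been selected at most $s$ times before stage $r$. This can happen at most $k(s+1)$ times. So a color which lies in infinitely many $I_r$'s is selected infinitely often. For large enough $j$, every member of $I_j$ is of this kind, and the claim follows.

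\medskip
By K\"onig's lemma, there is $L$ such that all sequences of length $L$ are complete. Given $S$ and $x_1,\dots,x_L$, put $S^0=S$ and $I_r=I(x_r,S^{r-1})$. If $I_r=\emptyset$, then $j=r$ works trivially. Otherwise select $i_r$ by the rule and let $S^r=S^{r-1}\cap N_{i_r}(x_r)$, which is a block. If we reach $S^L$, take $j$ witnessing that $\langle I_1,\dots,I_L\rangle$ is complete. Then $T=S^L$ shows that $\langle x_j,\dots,x_L\rangle$ covers $S^{j-1}$.
\end{proof}

\begin{definition}[Wide sets and generic vertices]
A set $Y\subseteq\Omega$ is \emph{wide} if it contains blocks in uncountably many columns. A vertex $x$ is \emph{generic} over a countable set $M$ if every $Y\in M$ with $x\in Y\subseteq\Omega$ is wide.
\end{definition}

\begin{rem}\label{generic}
The sets which are not wide form a $\sigma$-ideal on $\Omega$. Hence each wide set has a member which is generic over any given countable $M$.
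\end{rem}

Fix $L$ as in Lemma \ref{game}. Also fix regular cardinals $\omega_2=\theta_1<\dots<\theta_L$ with $H(\theta_j)\in H(\theta_{j+1})$ for $j<L$.

\begin{lemma}\label{tower}
There are $j\in\{1,\dots,L\}$, a countable $M\prec H(\theta_j)$ with $c\in M$, and distinct vertices $x_j,\dots,x_L$ such that:
\begin{enumerate}[label=$(\alph*)$]
\item $x_j$ is generic over $M$.
\item Every $Y\in M$ with $x_j\in Y\subseteq\Omega$ contains a block which belongs to $M$ and is covered by $\langle x_j,\dots,x_L\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not. Put $Y_{L+1}=\Omega$. For $j=L,L-1,\dots,1$ we choose $M_j$, $x_j$ and $Y_j$ such that:
\begin{enumerate}[label=$(\arabic*)$]
\item $M_j\prec H(\theta_j)$ is countable, and $c$, $Y_{j+1}$ and $H(\theta_r)$ for $r<j$ belong to $M_j$.
\item $x_j\in Y_{j+1}$ is generic over $M_j$.
\item If $j<L$, then $M_j,x_j\in M_{j+1}$.
\item $Y_j\in M_j$ and $x_j\in Y_j\subseteq Y_{j+1}$. In particular, $Y_j$ is wide.
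\item No block in $M_j$ which is contained in $Y_j$ is covered by $\langle x_j,\dots,x_L\rangle$.
\end{enumerate}
Since $Y_{j+1}$ is wide, there are $M_j$ and $x_j$ satisfying $(1)$ and $(2)$ by Remark \ref{generic}. When $j<L$, all the parameters involved lie in $M_{j+1}$, so by elementarity we can arrange $(3)$ too. Then $M_j\subseteq M_{j+1}$. For $r>j$ we have $x_j\in M_r$, while $x_r\notin M_r$ by genericity. So $x_j,\dots,x_L$ are distinct. By our assumption, $(b)$ fails for $M_j$ and this sequence. Intersecting a witness with $Y_{j+1}$ gives $Y_j$.

As $Y_1\in M_1$ is wide, there is a block $S\in M_1$ with $S\subseteq Y_1$. By Lemma \ref{game}, for some $j$ the sequence $\langle x_j,\dots,x_L\rangle$ covers a block of the form
\[
S'=S\cap\bigcap_{1\le r<j}N_{i_r}(x_r).
\]
But $S'\in M_j$ and $S'\subseteq Y_j$. This contradicts $(5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainpositive}]
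Take $M$ and $x_j,\dots,x_L$ as in Lemma \ref{tower}. We recursively choose blocks $S_n\in M$ covered by $\langle x_j,\dots,x_L\rangle$. Suppose that $S_m$ has been chosen for all $m<n$, and let $\alpha_m$ be its column. Consider
\[
Y=\{y\in\Omega: y(0)>\alpha_m\text{ and }I(y,S_m)=I(x_j,S_m)\text{ for all }m<n\}.
\]
Each $I(x_j,S_m)$ is a finite set of integers, so $Y\in M$. The set of vertices with column at most $\alpha_m$ belongs to $M$ and is not wide. Hence $x_j\in Y$ by genericity. So we can take $S_n\subseteq Y$ as in Lemma \ref{tower}$(b)$.

Let $T_n\subseteq S_n$ witness that $S_n$ is covered. By Ramsey's theorem, there is no infinite set all of whose pairs have positive colors, since it would contain a copy of $K_{3t}$ in one of them. So by the Dushnik--Miller theorem $\omega_1\to(\omega_1,\omega)^2$ (see \cite{HL}), we may assume that each $T_n$ is $0$-monochromatic. Passing to a subsequence, we may also assume that $I(x_j,S_n)$ is a fixed set $I$, and that for each $i\in I$ the same $t$ indices $r$ satisfy $T_n\subseteq N_i(x_r)$ for all $n$.

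Consider the comb $\langle T_n\rangle_{n\in\omega}$. Every $i\in I$ is thin on it, by Remark \ref{kill}. Every positive $i\notin I$ is light on it. Indeed, if $y\in T_n$, then $N_i(y)\cap T_n=\emptyset$, and for $m<n$ we have $i\notin I=I(y,S_m)$.

Applying Lemma \ref{light} once for each positive $i\notin I$, we obtain a refinement on which all positive colors are thin. By Lemma \ref{thin} and Remark \ref{combs}, there is a $0$-monochromatic set of type $\omega_1\omega$.
\end{proof}

\begin{corollary}\label{triangles}
$\omega_1^2\to(\omega_1\omega,3,\dots,3)^2$ for any finite number of colors.
\end{corollary}

\begin{rem}
Under $CH$, Theorem \ref{mainpositive} shows that every coloring of the edges of $\Gamma$ with $k$ colors has a monochromatic triangle. By compactness, some finite subgraph of $\Gamma$ has the same property, and it is $K_4$-free by Proposition \ref{K4}. The existence of such a finite graph is an arithmetical statement, so $CH$ can be eliminated. This gives another proof of a theorem of Folkman \cite{Folkman} (for $k=2$) and of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. For two colors, this application is due to Baumgartner and Hajnal \cite{BH}.
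\end{rem}

\section{Open problems}\label{problems}

Theorems \ref{mainnegative} and \ref{mainpositive} locate the threshold in terms of the chromatic number, but they do not classify all finite graphs.

\begin{problem}
For which finite graphs $G$ does $ZFC$ prove $\omega_1^2\to(\omega_1\omega,G)^2$? Does it do so for every planar $K_4$-free graph?
\end{problem}

The scheme exists in $ZFC$, and we used $CH$ only to list the targets. In view of \cite{CGW}, one may hope to weaken this hypothesis.

\begin{problem}
Does the conclusion of Theorem \ref{mainnegative} follow from $\mathfrak d=\omega_1$? Does it follow from one of the capturing axioms studied in \cite{thesis}?
\end{problem}

Finally, the proof of Theorem \ref{mainpositive} passes to subsequences several times, and so it only produces $\omega$ many columns.

\begin{problem}
Does Theorem \ref{mainpositive} remain true with $\omega_1\alpha$ in place of $\omega_1\omega$, for every countable ordinal $\alpha$?
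\end{problem}

\begin{thebibliography}{99}

\bibitem{Baum} J.~E. Baumgartner, \emph{Remarks on partition ordinals}, in Set Theory and its Applications, Lecture Notes in Math. 1401, Springer, 1989, 5--17.

\bibitem{BH} J.~E. Baumgartner and A. Hajnal, \emph{A remark on partition relations for infinite ordinals with an application to finite combinatorics}, in Logic and Combinatorics, Contemp. Math. 65, Amer. Math. Soc., 1987, 157--167.

\bibitem{Bloom} T.~F. Bloom, \emph{Erd\H{o}s Problems}, Problems 597 and 1171, \texttt{www.erdosproblems.com}.

\bibitem{CGW} W. Chen, S. Garti and T. Weinert, \emph{Cardinal characteristics of the continuum and partitions}, Israel J. Math. 235 (2020), 13--38.

\bibitem{thesis} J.~A. Cruz Chapital, \emph{On construction schemes: Building the uncountable from finite pieces}, Ph.D. thesis, UMSNH--UNAM, 2024, arXiv:2406.04376.

\bibitem{Erdos59} P. Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. 11 (1959), 34--38.

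\bibitem{Erdos87} P. Erd\H{o}s, \emph{Some problems on finite and infinite graphs}, in Logic and Combinatorics, Contemp. Math. 65, Amer. Math. Soc., 1987, 223--228.

\bibitem{EH70} P. Erd\H{o}s and A. Hajnal, \emph{Some results and problems on certain polarized partitions}, Acta Math. Acad. Sci. Hungar. 21 (1970), 369--392.

\bibitem{EH71} P. Erd\H{o}s and A. Hajnal, \emph{Ordinary partition relations for ordinal numbers}, Period. Math. Hungar. 1 (1971), 171--185.

\bibitem{Folkman} J. Folkman, \emph{Graphs with monochromatic complete subgraphs in every edge coloring}, SIAM J. Appl. Math. 18 (1970), 19--24.

\bibitem{GRE} J.~R. Gilbert, D.~J. Rose and A. Edenbrandt, \emph{A separator theorem for chordal graphs}, SIAM J. Algebraic Discrete Methods 5 (1984), 306--313.

\bibitem{Golshani} M. Golshani, \emph{Martin's axiom and $\omega_1^2\to(\omega_1^2,3)^2$}, 2026, arXiv:2608.13213.

\bibitem{Hajnal} A. Hajnal, \emph{A negative partition relation}, Proc. Nat. Acad. Sci. U.S.A. 68 (1971), 142--144.

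\bibitem{HL} A. Hajnal and J.~A. Larson, \emph{Partition relations}, in Handbook of Set Theory, Springer, 2010, 129--213.

\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, \emph{The Ramsey property for graphs with forbidden complete subgraphs}, J. Combin. Theory Ser. B 20 (1976), 243--249.

\bibitem{Tpairs} S. Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{Tscheme} S. Todor\v{c}evi\'c, \emph{A construction scheme for non-separable structures}, Adv. Math. 313 (2017), 564--589.

\end{thebibliography}

\end{document}
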